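\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\XX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\dk}{\mathrm dk}
\newcommand{\oplam}{\curlywedge}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
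\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Entropy and the density of states]{The density of states of finitely valued ergodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an ergodic Schr\"odinger operator on $\ZZ$ whose potential takes finitely many values and has entropy $h$. We prove that the density of states has lower local dimension at most $h/L(E)$ at almost every one of its energies with positive Lyapunov exponent $L(E)$. The same bound holds for block Jacobi operators on strips. In particular, every aperiodic finitely valued potential of zero entropy has a singular density of states. This answers a question of Avila, Damanik and Zhang in the zero entropy case, with no assumption on complexity or recurrence. The result applies to model sets with arbitrary Borel windows, and we end with a class of such sets for which the spectrum contains an interval.
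\end{abstract}

\maketitle

\section{Introduction}

The discovery of quasicrystals \cite{She} raised the question of how an electron moves through a solid which is ordered but not periodic. The simplest mathematical models are the operators
\begin{equation}\label{eq:schr}
(H_\omega\psi)(j)=\psi(j+1)+\psi(j-1)+\omega_j\psi(j)
\end{equation}
on $\ell^2(\ZZ)$, where the potential $\omega$ takes finitely many real values and is distributed according to an ergodic measure $\mu$. Such a family has a Lyapunov exponent $L(E)$ and a density of states $\dk$. The latter is the distribution of the energy levels of a large sample, and its topological support is the almost sure spectrum.

For the best known models the spectrum is thin. It has Lebesgue measure zero for Sturmian potentials, by Bellissard, Iochum, Scoppola and Testard \cite{BIST}, and for aperiodic subshifts satisfying Boshernitzan's condition, by Damanik and Lenz \cite{DL}. Simon conjectured, in the setting of orthogonal polynomials, that this holds for all minimal aperiodic subshifts. Avila, Damanik and Zhang \cite{ADZ} disproved the conjecture in both settings. They then asked whether $\dk$ is still carried by a null set in cases where the spectrum is not null. They proved this for measures with polynomial factor complexity and a polynomial transitivity property. These conditions hold, for example, for suitable codings of Diophantine torus translations (compare the discussion in \cite{Zha}).

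Some hypothesis is needed, as the case of independent Bernoulli potentials shows. At large coupling an argument of Halperin \cite{Hal}, made rigorous by Simon and Taylor \cite{ST}, limits the H\"older regularity of $\dk$. Carmona, Klein and Martinelli \cite{CKM} found a singular component, and Martinelli and Micheli \cite{MM} proved that $\dk$ is singular. On the other hand, Bourgain \cite{Bou} showed that $\dk$ has a smooth part for certain small couplings. The negative results compare the number of words of a given length with the decay rate of eigenfunctions, and they concern independent potentials.

Model sets with irregular windows fall between these two classes. Typical examples are the square-free integers and the visits of a circle rotation to a Cantor set of positive measure. They have pure point diffraction \cite{BHS}, and Strungaru \cite{Str} showed that this holds for almost every position of an arbitrary precompact Borel window. However, their complexity can be exponential and their spectra can contain intervals. Neither group of results above applies to such examples.

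In this paper we prove a single inequality for all finitely valued ergodic potentials. If $h(\mu)$ is the entropy of $\mu$, then
\begin{equation}\label{eq:main}
\liminf_{\delta\to0}\frac{\log \dk([E-\delta,E+\delta])}{\log\delta}\le\frac{h(\mu)}{L(E)}
\end{equation}
for $\dk$-almost every $E$ with $L(E)>0$. More precisely, let $\cG$ be the set of energies which are generalised eigenvalues of $H_\omega$ for at least one $\mu$-generic $\omega$. We show that
\begin{equation}\label{eq:main2}
\dim_H\{E\in\cG: L(E)\ge\gamma\}\le \frac{h(\mu)}{\gamma}\qquad\text{for all }\gamma>0 .
\end{equation}
Both statements hold for block Jacobi operators on strips, with $L(E)$ the smallest modulus of a Lyapunov exponent. It is known that, almost surely, the spectral measure of an individual operator \eqref{eq:schr} is carried on $\{L>0\}$ by a set of capacity zero \cite{Sim}. That set depends on $\omega$, so it gives no bound for $\dk$. The set in \eqref{eq:main2} serves all generic $\omega$ at once.

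It follows that $\dk$ is singular on $\{L>h(\mu)\}$. When $h(\mu)=0$, it is zero-dimensional on $\{L>0\}$, and Kotani's theorem then shows that $\dk$ is singular for every aperiodic potential. So the question of Avila, Damanik and Zhang has a positive answer for all aperiodic measures of zero entropy. This includes measurable codings of torus translations, skew shifts and interval exchanges without any arithmetic condition. It also includes their own counterexample to Simon's conjecture. We do not decide when equality holds in \eqref{eq:main}.

One step of our proof, the approximation in Section~\ref{sec:mean}, parallels the method of \cite{Str}. There a Borel window is squeezed between compact and open sets. By Moody's theorem \cite{Moo} the resulting errors have small density for almost every position, and diffraction passes to the limit because it does not see such errors. We approximate a potential in the same mean sense by concatenations of few words. The spectral problem does see the errors, since one altered site can create an eigenvalue. We therefore keep them and assign them a cost, which gives a summable weight on the set of all words.

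A word on which a solution rises and then falls by the factor $e^r$ determines the energy up to an error of about $e^{-2r}$. Counting words with one such peak is the idea behind \cite{Hal} and \cite{ADZ}. In our generality a generalised eigenfunction need not decay, and its peaks may be nested on infinitely many scales. The main new step, Proposition~\ref{prop:key}, shows that outside a small set of energies the cost of a word must pay for all its peaks simultaneously.

\medskip

Section~\ref{sec:prel} fixes notation and states the results we quote. In Section~\ref{sec:mean} we pass from approximation in the mean to costs. Section~\ref{sec:peaks} studies the peaks of solutions, and Section~\ref{sec:count} counts them. The main result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:main}. We apply it to Borel windows in Section~\ref{sec:model}, give examples with large spectrum in Section~\ref{sec:ex}, and close with some questions.

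\section{Preliminaries}\label{sec:prel}

Throughout, $\cA$ is a finite alphabet, $S$ is the shift on $\cA^\ZZ$, and $\mu$ is an ergodic $S$-invariant probability measure.

\subsection{Words and generic sequences}

Let $\cA^*$ be the set of finite words, including the empty one. We write $|w|$ for the length of $w$, $\dist$ for the Hamming distance, and $\omega(i,j]=\omega_{i+1}\cdots\omega_j$.

\begin{definition}
A sequence $\omega\in\cA^\ZZ$ is \textbf{generic} if, for every continuous $f$, the averages of $f(S^p\omega)$ over $0\le p<N$ and over $-N\le p<0$ both converge to $\int f\,\dd\mu$.

A sequence of intervals $[i,j]\subset\ZZ$ is \textbf{anchored} if $i\le0\le j$ and $j-i\to\infty$.
\end{definition}

By Birkhoff's theorem $\mu$-almost every $\omega$ is generic. For generic $\omega$ and continuous $f$ we have, along anchored intervals,
\begin{equation}\label{eq:generic}
\sum_{i\le p<j}f(S^p\omega)=(j-i)\int f\,\dd\mu+o(j-i).
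\end{equation}

\subsection{Operators and the density of states}

Fix $\ell\ge1$. To each $a\in\cA$ attach a Hermitian $\ell\times\ell$ matrix $V_a$ and an invertible $\ell\times\ell$ matrix $D_a$. On $\ell^2(\ZZ,\CC^\ell)$ define
\begin{equation}\label{eq:jacobi}
(H_\omega\psi)(j)=D_{\omega_j}\psi(j+1)+D_{\omega_{j-1}}^*\psi(j-1)+V_{\omega_j}\psi(j).
\end{equation}
The \textbf{Schr\"odinger case} \eqref{eq:schr} is $\ell=1$, $\cA\subset\RR$, $D_a=1$, $V_a=a$.

Let $\rho_\omega$ be the average of the spectral measures of $H_\omega$ for the $\ell$ standard basis vectors at the site $0$. The \textbf{density of states} is $\dk=\int\rho_\omega\,\dd\mu(\omega)$.

Put $\Psi_j=(\psi(j+1),D_{\omega_j}^*\psi(j))\in\CC^{2\ell}$. The equation $H_\omega\psi=E\psi$ is equivalent to $\Psi_j=T_{\omega_j}(E)\Psi_{j-1}$, where
\[
T_a(E)=\begin{pmatrix}D_a^{-1}(E-V_a)&-D_a^{-1}\\ D_a^*&0\end{pmatrix}.
\]
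These matrices are invertible. For $w=w_1\cdots w_n$ we set $T_w=T_{w_n}\cdots T_{w_1}$.

We call $E\in\RR$ a \textbf{generalised eigenvalue} of $H_\omega$ if there is a non-zero solution with
\begin{equation}\label{eq:subexp}
\limsup_{|j|\to\infty}\frac{\log\|\Psi_j\|}{|j|}\le0 .
\end{equation}

\begin{theorem}\cite{Ber}\label{thm:ber}
For every $\omega$, the energies which admit a non-zero polynomially bounded solution carry all spectral measures of $H_\omega$. In particular, their closure contains the spectrum.
\end{theorem}

\subsection{Lyapunov exponents}

We use the multiplicative ergodic theorem in the following form.

\begin{theorem}\cite[Supplement]{KH}\label{thm:osel}
For each $E$ there are numbers $\lambda_1>\dots>\lambda_\kappa$ such that, for $\mu$-almost every $\omega$, there is a splitting $\CC^{2\ell}=F_1\oplus\dots\oplus F_\kappa$ with the following properties as $n\to\infty$.
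\begin{itemize}
\item[(a)] $\frac1n\log\big(\|T_{\omega(0,n]}(E)u\|/\|u\|\big)\to\lambda_p$, uniformly in $0\ne u\in F_p$.
\item[(b)] The angle between $T_{\omega(0,n]}(E)F_p$ and the sum of the images of the other subspaces is $e^{-o(n)}$.
\end{itemize}
\end{theorem}

We set $L(E)=\min_p|\lambda_p|$. This is a Borel function of $E$, and in the Schr\"odinger case it is the usual Lyapunov exponent. We call $\mu$ \textbf{aperiodic} if it is not carried by a periodic orbit.

\begin{theorem}\cite{Kot}\label{thm:kotani}
In the Schr\"odinger case, if $\mu$ is aperiodic then $\{E:L(E)=0\}$ has Lebesgue measure zero.
\end{theorem}

\subsection{Dimension}

For a finite Borel measure $\nu$ on $\RR$, its \textbf{lower local dimension} at $E$ is
\[
\underline d_\nu(E)=\liminf_{\delta\to0}\frac{\log\nu([E-\delta,E+\delta])}{\log\delta}.
\]

\begin{proposition}\cite[Chapter 2]{Fal}\label{prop:mass}
If $Z$ is a Borel set with $\nu(Z)>0$ and $\underline d_\nu\ge t$ on $Z$, then $\dim_HZ\ge t$.
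\end{proposition}

\subsection{Cut and project schemes}\label{sub:cps}

Let $Y$ be a compact metrisable Abelian group with Haar probability measure $\theta$, and let $\alpha\in Y$ generate a dense subgroup. Then $\cL=\{(j,j\alpha):j\in\ZZ\}$ defines a cut and project scheme $(\ZZ,Y,\cL)$. The \textbf{model set} with window $B\subseteq Y$ is $\oplam(B)=\{j:j\alpha\in B\}$.

Given a partition of $Y$ into Borel windows $(B_a)_{a\in\cA}$ and a position $t\in Y$, define $\omega^t\in\cA^\ZZ$ by
\[
\omega^t_j=a\quad\Longleftrightarrow\quad j\in\oplam(B_a-t).
\]
The image $\mu_B$ of $\theta$ under $t\mapsto\omega^t$ is ergodic, since the rotation by $\alpha$ is ergodic.

\section{Approximation in the mean}\label{sec:mean}

The following notion is a form of approximation in Ornstein's $\bar d$-metric. For $h=0$ it corresponds to the completely deterministic sequences of Kamae and Weiss, see \cite{Wei}.

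\begin{definition}
Let $h\ge0$. The measure $\mu$ has \textbf{mean approximations of rate $h$} if for every $\eta>0$ there are $n\ge1$ and a non-empty set $\cW\subseteq\cA^n$ such that
\begin{equation}\label{eq:approx}
\card\cW\le e^{(h+\eta)n},\qquad \int\dist(\omega(0,n],\cW)\,\dd\mu(\omega)\le\eta n .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:rate}
\begin{itemize}
\item[(a)] Every ergodic $\mu$ has mean approximations of rate $h(\mu)$.
\item[(b)] For any Borel windows, $\mu_B$ has mean approximations of rate $0$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} For large $n$, the Shannon--McMillan theorem gives a set $\cW$ of at most $e^{(h(\mu)+\eta)n}$ words such that $\omega(0,n]\in\cW$ with probability at least $1-\eta$.

\textbf{(b)} As in the proof of \cite[Thm.~4.1]{Str}, we use the regularity of Haar measure. Choose compact sets $K_a\subseteq B_a$ whose union $K$ satisfies $\theta(Y\setminus K)<\eta$. Fix an invariant metric on $Y$, and $\delta>0$ such that different $K_a$ are more than $2\delta$ apart. Let $g:Y\to\cA$ be equal to $a$ on the closed $\delta$-neighbourhood of $K_a$. Take a $\delta$-dense set $\{t_1,\dots,t_m\}$ in $Y$ and put
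\[
\cW=\{g(t_p+\alpha)\cdots g(t_p+n\alpha):1\le p\le m\}.
\]
If $t$ is within $\delta$ of $t_p$, then $\omega_j^t=g(t_p+j\alpha)$ whenever $t+j\alpha\in K$. So the integral in \eqref{eq:approx} is at most $n\theta(Y\setminus K)$. Finally, $\card\cW\le m\le e^{\eta n}$ for large $n$.
\end{proof}

Part (b) can also be deduced from (a), because $\mu_B$ has pure point dynamical spectrum and hence zero entropy.

\begin{definition}
A \textbf{cost} is a function $c:\cA^*\to[0,\infty)$ such that $c(uv)\ge c(u)+c(v)$ for all words $u,v$, and $\sum_{w\in\cA^*}e^{-c(w)}<\infty$.
\end{definition}

\begin{proposition}\label{prop:cost}
Let $\mu$ have mean approximations of rate $h$, and let $\eps>0$. There is a cost $c$ such that, for every generic $\omega$ and every anchored sequence of intervals,
\[
\limsup\frac{c(\omega(i,j])}{j-i}\le h+\eps .
\]
\end{proposition}

\begin{proof}
Choose $b>0$ with $e^{-b}\card\cA\le\eps/5$. Take $n$ and $\cW$ as in \eqref{eq:approx} for $\eta=\eps/(5+5b)$. Let $\cF$ be the set of all subwords of concatenations of words from $\cW$. Let $d(w)$ be the distance from $w$ to the words in $\cF$ of the same length, and define
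\[
c(w)=(h+\eps/2)|w|+b\,d(w).
\]
Since $\cF$ is closed under taking subwords, $d(uv)\ge d(u)+d(v)$.

The set $\cF$ contains at most $n(\card\cW)^{N/n+2}\le Ce^{(h+\eta)N}$ words of length $N$. Therefore
\[
\sum_{|w|=N}e^{-b\,d(w)}\le Ce^{(h+\eta)N}(1+e^{-b}\card\cA)^N\le Ce^{(h+2\eps/5)N},
\]
and $c$ is a cost.

Cut $\omega(i,j]$ into blocks of length $n$, using the best of the $n$ possible offsets. Replacing each block by a nearest element of $\cW$ gives
\[
d(\omega(i,j])\le 2n+\frac1n\sum_{p=i}^{j-n}\dist(\omega(p,p+n],\cW).
\]
By \eqref{eq:generic} and \eqref{eq:approx} the right side is at most $(\eta+o(1))(j-i)$. Since $b\eta\le\eps/2$, the claim follows.
\end{proof}

\section{Peaks of solutions}\label{sec:peaks}

In this section and the next, energies lie in an interval $\cE=[-N_0,N_0)$, where $N_0$ is a positive integer. Fix $\Lambda\ge1$ with $\|T_a(E)^{\pm1}\|\le e^\Lambda$ for all $a\in\cA$ and $E\in\cE$.

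\begin{definition}
A \textbf{profile} of the word $w=w_1\cdots w_n$ at the energy $E$ is a function
\[
\varphi(j)=\log\|T_{w_1\cdots w_j}(E)u\|,\qquad 0\le j\le n,
\]
where $0\ne u\in\CC^{2\ell}$.

Let $r>0$. An \textbf{$r$-peak} of $\varphi$ is a triple $i<p<j$ with $\varphi(p)\ge\max\{\varphi(i),\varphi(j)\}+r$. We call $\varphi$ an \textbf{$r$-hill} if it has an $r$-peak but no restriction of $\varphi$ to a proper subinterval has one.
\end{definition}

Consecutive values of a profile differ by at most $\Lambda$. After a shift of the index, the restriction of a profile to a subinterval is a profile of the corresponding subword at the same energy.

\begin{lemma}\label{lem:hill}
Let a profile $\varphi$ on $[0,n]$ be an $r$-hill with maximum $\tau$. Then $\varphi(j)>\tau-r$ for $0<j<n$, and both $\varphi(0)$ and $\varphi(n)$ lie in $(\tau-r-\Lambda,\tau-r]$. In particular, $\varphi$ has no $(r+\Lambda)$-peak.
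\end{lemma}

\begin{proof}
By minimality every $r$-peak has the form $(0,p,n)$. Hence $\varphi(0),\varphi(n)\le\tau-r$, and the maximum is attained at an interior point $p$. If $0<j<n$ and $\varphi(j)\le\tau-r$, then $(j,p,n)$ or $(0,p,j)$ is an $r$-peak in a proper subinterval, which is impossible. The lower bound at the endpoints follows, as their neighbours are interior points.
\end{proof}

A hill determines the energy very precisely. The trace identity in the next proof is a standard one from scattering theory.

\begin{lemma}\label{lem:res}
There is a constant $C_1$ with the following property. For every word $w$ of length $n$ and every $r>0$, the energies at which some profile of $w$ is an $r$-hill are covered by $n\ell$ intervals of length $C_1ne^{-2r}$.
\end{lemma}

\begin{proof}
Let $H_w$ be the Hermitian $n\ell\times n\ell$ matrix given by \eqref{eq:jacobi} on the sites $1,\dots,n$, with zero boundary conditions. Let $P$ be the orthogonal projection onto the sites $1$ and $n$. Denote by $z_1,\dots,z_{n\ell}$ the eigenvalues of $H_w-\ii P$.

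Suppose that $\varphi(j)=\log\|\Psi_j\|$ is an $r$-hill at the energy $E$, and normalise its maximum to be $0$. Let $\psi(j)$, for $1\le j\le n$, be the first component of $\Psi_{j-1}$. The maximum of $\varphi$ is attained at an interior point, so $\|\psi\|\ge1/C$. Here and below $C$ depends only on the matrices $D_a$.

The vector $f=(H_w-\ii P-E)\psi$ is supported on the sites $1$ and $n$, and it is a linear expression in $\Psi_0$ and $\Psi_n$. Thus $f=Pf$ and $\|f\|\le Ce^{-r}$.

We may assume that $E$ is not one of the $z_p$. Then $G=(H_w-\ii P-E)^{-1}$ satisfies $G-G^*=2\ii GPG^*$ and $\psi=GPf$. Consequently
\[
\frac{e^{2r}}{C^4}\le\|GP\|^2\le\Tr(GPG^*)=\operatorname{Im}\sum_{p}\frac1{z_p-E}\le\frac{n\ell}{\min_p|z_p-E|}.
\]
So $E$ is within $C^4n\ell e^{-2r}$ of one of the numbers $\operatorname{Re}z_p$.
\end{proof}

Next, we measure the total height of all peaks by counting level crossings, as in Banach's indicatrix formula.

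\begin{definition}
Let $y\in\RR$ and $q>0$. A \textbf{$y$-excursion} of $\varphi$ is an interval $[i,j]$ in its domain, with $j\ge i+2$, such that $\varphi(i),\varphi(j)\le y$ and $\varphi(p)>y$ for $i<p<j$. It is \textbf{$q$-high} if $\varphi$ takes a value $\ge y+q$ on it. Let $N_q(y)$ be the number of $q$-high $y$-excursions, and put
\[
R_q(\varphi)=\int_\RR N_q(y)\,\dd y .
\]
\end{definition}

\begin{lemma}\label{lem:R}
Let $\varphi$ be a profile on $[0,n]$.
\begin{itemize}
\item[(a)] If $\varphi$ has no $q$-peak, then $R_q(\varphi)=0$. If $\varphi$ is a $q$-hill, then $R_q(\varphi)\le\Lambda$.
\item[(b)] For every $r>0$ we can cut $\varphi$ into consecutive pieces $\xi_0,\zeta_1,\xi_1,\dots,\zeta_m,\xi_m$, with neighbours sharing an endpoint, such that each $\zeta_p$ is an $r$-hill and no $\xi_p$ has an $r$-peak. The pieces $\xi_p$ may be single points.
\item[(c)] If $r'\ge r$ and $\varphi$ has no $r'$-peak, then the pieces in (b) satisfy
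\[
R_q(\varphi)\le\sum_pR_q(\xi_p)+\sum_pR_q(\zeta_p)+m(r'-r+2\Lambda).
\]
\item[(d)] For any integers $0\le x_0\le x_1\le\dots\le x_m\le n$,
\[
\sum_{p=1}^m\big(|\varphi(x_p)-\varphi(x_{p-1})|-q\big)\le2R_q(\varphi)+2\big(\max\{\varphi(0),\varphi(n)\}-\min\varphi\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} A $q$-high excursion contains a $q$-peak, which proves the first claim. In a $q$-hill with maximum $\tau$ such an excursion must be the whole domain, and then $\tau-q-\Lambda<y\le\tau-q$ by Lemma~\ref{lem:hill}.

\textbf{(b)} If there is no $r$-peak, take $m=0$. Otherwise let $j$ be minimal such that $[0,j]$ contains an $r$-peak, and let $i$ be maximal such that $[i,j]$ contains one. Then $\varphi$ is an $r$-hill on $[i,j]$ and has no $r$-peak on $[0,i]$. Repeat the construction on $[j,n]$.

\textbf{(c)} A $y$-excursion either is an excursion of one piece, or has an endpoint of some hill $\zeta_p$ in its interior. Fix $\zeta_p$, let $\tau$ be its maximum, and consider the excursions of the second kind. By Lemma~\ref{lem:hill} they require $y<\tau-r$.

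For $\tau-r-\Lambda<y<\tau-r$ there are at most two of them. For $y\le\tau-r-\Lambda$ the whole hill lies above $y$, so there is at most one. It contains a point where $\varphi=\tau$, and since $\varphi$ has no $r'$-peak we must have $y>\tau-r'$. Integrating over $y$, the hill contributes at most $2\Lambda+r'-r$.

\textbf{(d)} Call the step from $x_{p-1}$ to $x_p$ a $y$-crossing if one of the two values of $\varphi$ is $\le y$ and the other is $\ge y+q$. The left side is at most the integral over $y$ of the number of $y$-crossings.

The higher end of a $y$-crossing lies in a maximal run $\Gamma$ of consecutive integers on which $\varphi>y$. At most one crossing enters a given $\Gamma$ and at most one leaves it. If $\Gamma$ contains neither $0$ nor $n$, it is the interior of a $q$-high $y$-excursion. A run containing $0$ or $n$ accounts for at most one crossing, and only when $\min\varphi\le y<\max\{\varphi(0),\varphi(n)\}$. Integration gives the claim.
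\end{proof}

We now show that generalised eigenfunctions have many peaks, whether or not they decay.

\begin{proposition}\label{prop:many}
Let $\omega$ be generic, let $E\in\cE$, and let $\varphi(j)=\log\|\Psi_j\|$ for a non-zero solution satisfying \eqref{eq:subexp}. There is an anchored sequence of intervals $[i,j]$ such that, for every $q>0$,
\[
\liminf\frac{2R_q(\varphi|_{[i,j]})}{j-i}\ge L(E).
\]
\end{proposition}

\begin{proof}
We first choose anchored intervals with
\begin{equation}\label{eq:ends}
\max\{\varphi(i),\varphi(j)\}-\min_{[i,j]}\varphi=o(j-i).
\end{equation}
If $\varphi$ is bounded below on the positive integers, the intervals $[0,j]$ will do, by \eqref{eq:subexp}. The same applies to the negative integers. Otherwise, let $i<0<j$ be the points nearest to $0$ on either side at which $\varphi<\varphi(0)-D$, and let $D\to\infty$. Then the left side of \eqref{eq:ends} is at most $\Lambda$.

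For a word $w$ of length $m$ define
\[
v(w)=\inf\{\chi(0)+\chi(m)-2\min\chi:\ \chi\text{ is a profile of }w\text{ at }E\}\ge0,
\]
and put $v_m=\int v(\omega'(0,m])\,\dd\mu(\omega')$. We claim that
\begin{equation}\label{eq:vm}
\liminf_{m\to\infty}v_m/m\ge L(E).
\end{equation}
Let $\omega'$ satisfy the conclusion of Theorem~\ref{thm:osel}, and write $u=\sum u_p$ with $u_p\in F_p$. The profile of $\omega'(0,m]$ with initial vector $u$ differs from
\[
g(x)=\max_{p:\,u_p\ne0}\big(\log\|u_p\|+\lambda_px\big)
\]
by $o(m)$, uniformly in $u$ and in the integers $x\in[0,m]$. The function $g$ is convex and piecewise linear, and all its slopes have modulus at least $L(E)$. Hence $g(0)+g(m)-2\min_{[0,m]}g\ge mL(E)$. Restricting the minimum to integers changes it by at most $\max_p|\lambda_p|$. So $v(\omega'(0,m])\ge mL(E)-o(m)$, and \eqref{eq:vm} follows from Fatou's lemma.

Now fix $m$. By \eqref{eq:generic},
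\[
\sum_{p=i}^{j-m}v(\omega(p,p+m])=(j-i)v_m+o(j-i).
\]
Choosing the best residue class of $p$ modulo $m$, we find at most $(j-i)/m$ consecutive blocks $[p,p+m]$ in $[i,j]$ whose values of $v$ add up to at least $(j-i)v_m/m-o(j-i)$. Apply Lemma~\ref{lem:R}(d) to the endpoints of these blocks together with one minimum point of $\varphi$ in each block. By \eqref{eq:ends},
\[
2R_q(\varphi|_{[i,j]})\ge(j-i)\frac{v_m-2q}{m}-o(j-i).
\]
Divide by $j-i$, pass to the limit, and then let $m\to\infty$ using \eqref{eq:vm}.
\end{proof}

\section{Counting peaks}\label{sec:count}

The next result is the core of the paper. It involves no invariant measure.

\begin{proposition}\label{prop:key}
Let $c$ be a cost and let $s,\eps\in(0,1]$. There is a set $\cN\subseteq\cE$ with $\dim_H\cN\le s$ such that for every $E\in\cE\setminus\cN$ there are $q,C>0$ with
\begin{equation}\label{eq:key}
2sR_q(\varphi)\le c(w)+\eps|w|+C
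\end{equation}
for all words $w$ and all profiles $\varphi$ of $w$ at $E$.
\end{proposition}

\begin{proof}
Put $M=\sum_we^{-c(w)}$ and $r_k=k^2\log2$. A \textbf{$k$-cell} is an interval of the form $[p4^{-k^2},(p+1)4^{-k^2})\subseteq\cE$ with $p\in\ZZ$. It has length $e^{-2r_k}$, and every $(k+1)$-cell lies in exactly one $k$-cell. Lemma~\ref{lem:res} gives a constant $C_2$ such that, for every $k$ and every word $w$,
\begin{equation}\label{eq:cells}
\card\{k\text{-cells } J: w\text{ has an $r_k$-hill profile at some }E\in J\}\le C_2|w|^2 .
\end{equation}

Define
\[
b_k=\exp\big(2s(r_{k+1}-r_k+3\Lambda)\big),\qquad \delta_k=2Mb_ke^{-k^{3/2}} .
\]
Since $b_k=e^{O(k)}$, we have $\sum_{k\ge k_0}\delta_k\le1/2$ for all large $k_0$. Fix such a $k_0\ge2$ and put $q=r_{k_0}$.

\medskip
\textbf{Step 1: two weighted counts.} For $k\ge k_0$ and a profile $\varphi$ of $w$, let
\[
W_k(w,\varphi)=\exp\Big(2sR_q(\varphi)-c(w)-\eps\big(1-\tfrac1k\big)|w|\Big).
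\]
For a $k$-cell $J$, a \emph{profile over $J$} means a profile at any energy in $J$. With the convention $\sup\emptyset=0$, set
\begin{align*}
A_k(J)&=\sum_w\sup\{W_k(w,\varphi):\varphi\text{ is a profile of $w$ over $J$ with no $r_k$-peak}\},\\
P_k(J)&=\sum_w\sup\{W_k(w,\varphi):\varphi\text{ is a profile of $w$ over $J$ which is an $r_k$-hill}\}.
\end{align*}
We will use the bound $n^2e^{-tn}\le t^{-2}$ for $t>0$. Lemma~\ref{lem:R}(a) and \eqref{eq:cells} give
\begin{equation}\label{eq:base}
A_{k_0}(J)\le M,\qquad \sum_{J}P_{k_0}(J)\le 4C_2\eps^{-2}e^{2\Lambda}M .
\end{equation}

\medskip
\textbf{Step 2: the recursion.} Fix a $k$-cell $J$ and put $Q=A_k(J)P_k(J)b_k$. Let $U(w)$ be the supremum of $W_k(w,\varphi)$ over all profiles of $w$ over $J$ with no $(r_{k+1}+\Lambda)$-peak. Let $U'(w)$ be the same supremum, restricted to profiles which have an $r_k$-peak.

Cut such a profile as in Lemma~\ref{lem:R}(b), with $r=r_k$. All pieces are again profiles over $J$. By Lemma~\ref{lem:R}(c) with $r'=r_{k+1}+\Lambda$, and by the superadditivity of $c$, the weight $W_k(w,\varphi)$ is at most $b_k^m$ times the product of the weights $W_k$ of the $2m+1$ pieces. If $\varphi$ has an $r_k$-peak, then $m\ge1$. Summing over all words and all their factorisations, we obtain
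\[
\sum_wU(w)\le A_k(J)\sum_{m\ge0}Q^m,\qquad \sum_wU'(w)\le A_k(J)\sum_{m\ge1}Q^m .
\]
Note that $W_{k+1}=e^{-\eps|w|/(k(k+1))}W_k$. Hence every $(k+1)$-cell $J'\subseteq J$ satisfies
\begin{equation}\label{eq:recA}
A_{k+1}(J')\le A_k(J)\sum_{m\ge0}Q^m .
\end{equation}
An $r_{k+1}$-hill has an $r_k$-peak, and by Lemma~\ref{lem:hill} it has no $(r_{k+1}+\Lambda)$-peak. Moreover, by \eqref{eq:cells} a word $w$ contributes to $P_{k+1}(J')$ for at most $C_2|w|^2$ cells $J'$. Therefore
\begin{equation}\label{eq:recP}
\begin{split}
\sum_{J'\subseteq J}P_{k+1}(J')&\le\sum_wC_2|w|^2e^{-\eps|w|/(k(k+1))}U'(w)\\
&\le4C_2\eps^{-2}k^4A_k(J)\sum_{m\ge1}Q^m .
\end{split}
\end{equation}

\medskip
\textbf{Step 3: heavy cells.} Call a $k$-cell $J$ \textbf{heavy} if $P_k(J)>e^{-k^{3/2}}$. Call it \textbf{admissible} if it is not contained in a heavy $k'$-cell with $k_0\le k'<k$. We claim that every admissible $k$-cell satisfies
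\begin{equation}\label{eq:Abound}
A_k(J)\le M\prod_{k'=k_0}^{k-1}(1-\delta_{k'})^{-1}\le2M .
\end{equation}
For $k=k_0$ this is \eqref{eq:base}. The parent $J$ of an admissible $(k+1)$-cell is admissible and not heavy. By induction $Q\le\delta_k\le1/2$, so \eqref{eq:recA} proves the claim.

For such a parent, \eqref{eq:recP} becomes
\[
\sum_{J'\subseteq J}P_{k+1}(J')\le32C_2\eps^{-2}M^2k^4\,b_kP_k(J).
\]
Let $\Sigma_k$ be the sum of $P_k(J)$ over all admissible $k$-cells. We have shown that, for some $C_3\ge1$ independent of $k_0$,
\[
\Sigma_{k_0}\le C_3,\qquad \Sigma_{k+1}\le C_3k^4e^{2s(r_{k+1}-r_k)}\Sigma_k .
\]
Thus $\Sigma_k\le(C_3k^4)^k4^{sk^2}$. The number of heavy admissible $k$-cells is therefore at most
\begin{equation}\label{eq:heavy}
e^{k^{3/2}}(C_3k^4)^k\,4^{sk^2}.
\end{equation}

\medskip
\textbf{Step 4: the exceptional set.} Let $\cN(k_0)$ be the union of the heavy admissible cells of all levels $k\ge k_0$. Let $\cN$ be the intersection of the sets $\cN(k_0)$ over all large $k_0$. For $t>s$, by \eqref{eq:heavy}, the $t$-th powers of the lengths of the cells forming $\cN(k_0)$ add up to at most
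\[
\sum_{k\ge k_0}e^{k^{3/2}}(C_3k^4)^k\,4^{-(t-s)k^2}.
\]
This tends to $0$ as $k_0\to\infty$. Hence $\dim_H\cN\le s$.

Finally, let $E\in\cE\setminus\cN$ and choose $k_0$ with $E\notin\cN(k_0)$. By induction on $k$, every cell of level $k\ge k_0$ containing $E$ is admissible and not heavy. A given profile $\varphi$ of $w$ at $E$ has no $r_k$-peak once $k$ is large, and then \eqref{eq:Abound} gives $W_k(w,\varphi)\le2M$. This proves \eqref{eq:key} with $q=r_{k_0}$ and $C=\log(2M)$.
\end{proof}

\section{The dimension of the density of states}\label{sec:main}

We can now prove the main result. Recall that $\cG$ is the set of energies which are generalised eigenvalues of $H_\omega$ for at least one generic $\omega$.

\begin{theorem}\label{thm:main}
Let $\mu$ be ergodic, and let $h=h(\mu)$, or more generally let $\mu$ have mean approximations of rate $h$. Then the operators \eqref{eq:jacobi} have the following properties.
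\begin{itemize}
\item[(a)] For every $\gamma>0$ we have $\dim_H\{E\in\cG:L(E)\ge\gamma\}\le h/\gamma$.
\item[(b)] For every $\gamma>0$ there is a Borel set $Z_\gamma$ with $\dim_HZ_\gamma\le h/\gamma$ which carries the restriction to $\{L\ge\gamma\}$ of $\dk$, and of every spectral measure of $H_\omega$ for every generic $\omega$.
\item[(c)] For $\dk$-almost every $E$ with $L(E)>0$ we have
\[
\underline d_{\dk}(E)\le\frac h{L(E)} .
\]
\item[(d)] The restriction of $\dk$ to $\{L>h\}$ is singular. If $h=0$, it is carried by a set of Hausdorff dimension zero.
\item[(e)] In the Schr\"odinger case, if $h=0$ and $\mu$ is aperiodic, then $\dk$ is singular.
\item[(f)] If $\mu$ is the only invariant probability measure on a subshift $\XX$, then for all $\omega\in\XX$ and $\gamma>0$,
\[
\dim_H\{E\in\sigma(H_\omega):L(E)\ge\gamma\}\le h/\gamma .
\]
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rate}(a), in both cases $\mu$ has mean approximations of rate $h$.

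\medskip
\textbf{(a)} Hausdorff dimension is countably stable, so it suffices to consider energies in one interval $\cE$. We may also assume $h/\gamma<1$. Choose $s\in(h/\gamma,1]$ and $\eps\in(0,1]$ with $h+2\eps<s\gamma$. Let $c$ be the cost from Proposition~\ref{prop:cost}, and let $\cN$ be the corresponding set from Proposition~\ref{prop:key}.

Let $E\in(\cG\cap\cE)\setminus\cN$. Take a generic $\omega$ and a non-zero solution satisfying \eqref{eq:subexp}, and put $\varphi(j)=\log\|\Psi_j\|$. Let $q$ be as in \eqref{eq:key}. Along the intervals of Proposition~\ref{prop:many},
\[
sL(E)\le\liminf\frac{2sR_q(\varphi|_{[i,j]})}{j-i}\le\limsup\frac{c(\omega(i,j])}{j-i}+\eps\le h+2\eps<s\gamma .
\]
Thus $\{E\in\cG\cap\cE:L(E)\ge\gamma\}\subseteq\cN$, and this set has dimension at most $s$. Now let $s$ decrease to $h/\gamma$.

\medskip
\textbf{(b)} Let $Z_\gamma$ be a Borel set which contains the set in (a) and has the same Hausdorff dimension. By Theorem~\ref{thm:ber}, for generic $\omega$ every spectral measure of $H_\omega$ vanishes on $\{L\ge\gamma\}\setminus Z_\gamma$. Almost every $\omega$ is generic, so $\dk$ vanishes there as well.

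\medskip
\textbf{(c)} Let $\gamma>0$ and $t>h/\gamma$. By Proposition~\ref{prop:mass}, the set $\{E\in Z_\gamma:\underline d_{\dk}(E)\ge t\}$ is $\dk$-null. Together with (b) this gives $\underline d_{\dk}\le h/\gamma$ almost everywhere on $\{L\ge\gamma\}$. Apply this to all rational $\gamma$, and let $\gamma$ increase to $L(E)$.

\medskip
\textbf{(d)} The restriction is carried by the union of the sets $Z_\gamma$ over rational $\gamma>h$. Each of them has dimension less than one, and dimension zero if $h=0$.

\medskip
\textbf{(e)} Combine (d) with Theorem~\ref{thm:kotani}.

\medskip
\textbf{(f)} All elements of $\XX$ are generic, so by (a) it suffices to show that $\sigma(H_\omega)\subseteq\cG$. Let $E\in\sigma(H_\omega)$. By Theorem~\ref{thm:ber} there are energies $E_n\to E$ with non-zero polynomially bounded solutions $\Psi^{(n)}$. Let $j_n$ maximise $\|\Psi^{(n)}_j\|e^{-|j|/n}$, and normalise so that $\|\Psi^{(n)}_{j_n}\|=1$. Then $\|\Psi^{(n)}_{j_n+j}\|\le e^{|j|/n}$ for all $j$. Along a subsequence, $S^{j_n}\omega$ converges to some $\omega'\in\XX$, and the shifted solutions converge to a bounded non-zero solution for $\omega'$ at the energy $E$. Hence $E\in\cG$.
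\end{proof}

Zero entropy passes to factors, so no regularity of the sampling function is needed.

\begin{corollary}\label{cor:zero}
Let $\Phi$ be an invertible ergodic transformation of a probability space with zero entropy. Let $f$ be a measurable function with finitely many real values, such that the potential $\omega_j=f(\Phi^jx)$ is not almost surely periodic. Then the density of states of \eqref{eq:schr} is singular, and its restriction to $\{L>0\}$ is carried by a set of Hausdorff dimension zero. \qed
\end{corollary}

\section{Model sets with Borel windows}\label{sec:model}

We return to the setting of Subsection~\ref{sub:cps}.

\begin{theorem}\label{thm:model}
Let $(\ZZ,Y,\cL)$ be a cut and project scheme with $Y$ compact and metrisable, and let $(B_a)_{a\in\cA}$ be a Borel partition of $Y$. Consider the operators \eqref{eq:jacobi} with $\mu=\mu_B$.
\begin{itemize}
\item[(a)] There is a single set of Hausdorff dimension zero which carries the restrictions to $\{L>0\}$ of $\dk$ and, for almost every position $t$, of all spectral measures of $H_{\omega^t}$.
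\item[(b)] In the Schr\"odinger case $\dk$ is singular, unless there is $n\ge1$ such that $\theta\big(B_a\,\triangle\,(B_a+n\alpha)\big)=0$ for all $a$.
\item[(c)] In the Schr\"odinger case with $Y$ connected, $\dk$ is singular as soon as two windows have positive measure.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{(a)} By Lemma~\ref{lem:rate}(b) we may take $h=0$ in Theorem~\ref{thm:main}, and $\omega^t$ is generic for almost every $t$. Use the union of the sets $Z_{1/n}$.

\textbf{(b)} If $\mu_B$ is carried by an orbit of period $n$, then $\omega^t_n=\omega^t_0$ for almost every $t$, which is the stated exception. Otherwise Theorem~\ref{thm:main}(e) applies.

\textbf{(c)} The dual group of $Y$ is torsion free. So for each $n\ge1$ the element $n\alpha$ generates a dense subgroup, and the rotation by $n\alpha$ is ergodic. In the exceptional case of (b), every window would therefore have measure $0$ or $1$.
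\end{proof}

\section{A class of examples with large spectrum}\label{sec:ex}

In the following examples the singularity of $\dk$ cannot be explained by the size of its support.

\begin{proposition}\label{prop:ex}
Let $B\subset Y$ be a compact set with empty interior and $\theta(B)>0$. Let $g\ne0$ and consider the potentials $\omega_j^t=g\,1_B(t+j\alpha)$. Then $\sigma(H_{\omega^t})\supseteq[-2,2]$ for almost every $t$, while the density of states is singular.
\end{proposition}

\begin{proof}
For each $n$ the set $\bigcup_{j=1}^n(B-j\alpha)$ is closed and nowhere dense, so its complement has positive measure. By ergodicity, almost every $\omega^t$ contains arbitrarily long runs of zeros. Plane waves cut off to these runs show that $[-2,2]\subseteq\sigma(H_{\omega^t})$.

Almost every $\omega^t$ also has non-zero entries, since $\theta(B)>0$. Hence $\mu_B$ is aperiodic, and Theorem~\ref{thm:model}(b) applies.
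\end{proof}

This covers every irrational circle rotation with a Cantor window of positive measure. It also covers the potentials modelled on the square-free integers. For these, $Y=\prod_p\ZZ/p^2\ZZ$ with $p$ running over the primes, $\alpha=(1,1,\dots)$, and $B$ consists of the points with no zero coordinate.

\begin{remark}
Theorem~\ref{thm:main}(e) applies to every ergodic measure on the minimal aperiodic subshift $\XX$ with spectrum of positive measure constructed in the proof of \cite[Thm.~1]{ADZ}.

Indeed, at each stage of that construction there are words $w_1,\dots,w_k$ with concatenation $W$. All elements of $\XX$ are concatenations of finitely many words of the form $Ww_p^m$ with $m\ge1$. Here $k\le|W|$, and $|W|\to\infty$ along the construction. For fixed $\eps>0$ and a late enough stage,
\[
\sum_{p\le k}\ \sum_{m\ge1}e^{-\eps|Ww_p^m|}\le\frac{|W|e^{-\eps|W|}}{e^\eps-1}<1 .
\]
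So $\XX$ has $O(e^{\eps N})$ words of length $N$. Its topological entropy is therefore zero, and all its densities of states are singular.
\end{remark}

\section{Open Questions}

Our arguments give only upper bounds on dimension, and they leave the following problems open.

\begin{question}
For which ergodic measures of positive entropy does equality hold in \eqref{eq:main} almost everywhere on $\{L>h(\mu)\}$?
\end{question}

\begin{question}
Is there a minimal aperiodic subshift with an ergodic measure whose density of states in the Schr\"odinger case is not singular? By Theorem~\ref{thm:main}, such a measure must have positive entropy, and the absolutely continuous part must be carried by $\{0<L\le h(\mu)\}$.
\end{question}

\begin{question}
In Proposition~\ref{prop:ex}, is $L(E)>0$ for $\dk$-almost every $E$? If so, the whole density of states is zero-dimensional.
\end{question}

\end{document}
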